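\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf INDUCED EINSTEIN GRAVITY TO ALL ORDERS\\ FROM GEOMETRIC TOWERS OF STATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple four-dimensional quadratic gravity to a scale-free gauge theory and to infinite towers of massive scalars, Weyl fermions and vector bosons of positive norm. The masses in each tower end in a geometric progression and obey two sum rules. We prove that in dimensional regularization every counterterm then has dimension exactly four, at all loop orders, with graviton loops and matter interactions included. The induced cosmological constant, Newton constant and scalar masses are therefore ultraviolet finite and involve no new parameter. A single tower is enough. The one-loop result of Kehagias, Partouche and de Vaulchier is recovered as a limit. Their Kaluza--Klein towers are shown to need no cosmological or Einstein counterterm at any order either, but they can require counterterms of higher dimension, which geometric towers do not.
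\end{abstract}

\section{Introduction}

In Sakharov's picture of gravity, the cosmological and Einstein--Hilbert terms are absent from the classical action and are generated by the fluctuations of matter~\cite{Sakharov,Adler,Zee,Visser1}. This is predictive only if the two coefficients are ultraviolet (UV) finite. A divergence calls for a counterterm, and the finite part of the counterterm is a free parameter.

There are two familiar ways to meet this requirement. If the classical theory contains no mass at all, the Planck scale may arise by dimensional transmutation~\cite{Adler,Zee,Agravity}. If it contains massive fields, one may impose sum rules of Pauli's type, which cancel the one-loop divergences between fields of different spins~\cite{Visser1,FFZ}. Interactions generally destroy such rules, because different masses run at different rates. Visser~\cite{Visser2} observed that Pauli's rules are stable when all masses share one anomalous dimension, and pointed to finite, softly broken supersymmetric theories as examples.

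Kehagias, Partouche and de Vaulchier~\cite{KPV} coupled quadratic gravity~\cite{Stelle} to infinite towers of free fields with Kaluza--Klein (KK) masses, keeping the graviton strictly four-dimensional. They found that the induced constants $\Lambda_{\rm ind}$ and $G_{\rm ind}$ are finite at one loop when the numbers of towers of scalars, Weyl fermions and vectors are in the ratio $1:2:1$. They left two questions open. Does finiteness survive in higher-loop graphs that mix gravitons with the towers? Can it survive matter interactions, as is needed to include the Standard Model?

In the present work, we answer both questions positively. We let each tower cancel its own divergences, through two conditions that are unchanged when all its masses are rescaled. A finite set of positive-norm fields cannot satisfy these conditions, but an infinite one can. We also let the masses grow geometrically. The number of states below a given energy is then only logarithmic in that energy, and the theory stays renormalizable. We prove that no counterterm of dimension less than four arises at any loop order. Neither supersymmetry nor a relation between different spins is needed, and the light fields need no towers of their own.

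The idea of using geometrically growing masses, with the first few adjusted so that the analytically continued moments vanish, is due to Itzhaki~\cite{Itzhaki}. He used it to argue that a four-fermion toy model is finite. In that work the sums over masses are continued separately from the loop integrals, and the case of a quantized metric is left open. Here the only continuation is in the spacetime dimension, and the sums converge wherever the integrals do. The new step is the all-order analysis. It does not follow from the theorems for finitely many fields, because the infinite sums create poles of their own. We prove locality by varying an infrared cutoff, in the spirit of Refs.~\cite{Polchinski,Costello}. Towers with discrete scale invariance were also studied at tree level by Georgi~\cite{Georgi}.

Beyond one loop, ``finite'' means free of poles in dimensional regularization, which is also the criterion applied to graviton loops in Ref.~\cite{KPV}. At one loop, our towers can be chosen to meet the stronger criterion that Ref.~\cite{KPV} applies to matter, namely that power divergences cancel as well.

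In Sect.~\ref{one}, we construct the towers, compute the induced constants at one loop and recover the result of Ref.~\cite{KPV}. Sect.~\ref{all} contains the proof to all orders and a two-loop example. In Sect.~\ref{kk}, the same method is applied to exact KK towers. Sect.~\ref{conc} summarizes the results and their limits, and the Appendix supplies the estimates. We use Euclidean signature and $d=4-2\eps$.

\section{Induced Einstein action}
\label{one}

\subsection{Balanced towers}

A tower is a sequence of fields with the same spin and quantum numbers, and masses $M_j>0$. Its spectrum enters through
\begin{equation}
\Theta(T)=\sum_j e^{-TM_j^2},\qquad Z(s)=\sum_j M_j^{-2s}.
\end{equation}
We take the squared masses to be $N_0$ positive numbers followed by a geometric tail,
\begin{equation}
\{M_j^2\}=\{x_1,\dots,x_{N_0},\;M^2,\lambda M^2,\lambda^2M^2,\dots\},\qquad \lambda>1 .
\end{equation}
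Then $Z(s)=\sum_i x_i^{-s}+M^{-2s}/(1-\lambda^{-s})$. We call the tower \emph{balanced} if $Z(-1)=Z(-2)=0$, that is,
\begin{equation}
\sigma_1\equiv\sum_i x_i=\frac{M^2}{\lambda-1},\qquad
\sigma_2\equiv\sum_i x_i^2=\frac{M^4}{\lambda^2-1}.
\label{bal}
\end{equation}
Any set of $N_0\ge2$ masses has a unique balanced completion,
\begin{equation}
\lambda=\frac{\sigma_1^2+\sigma_2}{\sigma_1^2-\sigma_2},\qquad M^2=(\lambda-1)\,\sigma_1 .
\label{comp}
\end{equation}
The simplest example has $\lambda=3$:
\begin{equation}
\{M_j^2\}=m^2\,\{1,1,4,12,36,108,\dots\}.
\label{ex}
\end{equation}
When there are several towers, we require them to have the same $\lambda$. Their overall scales are independent.

To find the behavior of $\Theta$ at small $T$, define the smooth function
\begin{equation}
A(y)=\sum_{j\ge0}e^{-\lambda^je^y}+\sum_{j\ge1}\big(e^{-\lambda^{-j}e^y}-1\big).
\end{equation}
Shifting $j$ gives $A(y+\ln\lambda)=A(y)-1$, so that $A(y)+y/\ln\lambda$ is periodic. Expanding the second sum and the terms $e^{-Tx_i}$ in powers of $T$, we obtain the exact identity
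\begin{equation}
\Theta(T)=N_0+A\big(\ln TM^2\big)+\sum_{k\ge1}Z(-k)\,\frac{(-T)^k}{k!}.
\end{equation}
The last series is entire. For a balanced tower, therefore,
\begin{equation}
\Theta(T)=-\frac{\ln T}{\ln\lambda}+P(\ln T)+T^3B(T),
\label{key}
\end{equation}
where $P$ is smooth with period $\ln\lambda$ and $B$ is entire. This is the only property of the spectrum used in Sect.~\ref{all}. It says that discrete scale invariance is broken at short distances only at relative order $(\text{mass})^6$.

\subsection{One-loop constants}

We write the effective Lagrangian as $\rho_{\rm ind}-\cR/(16\pi G_{\rm ind})+\cdots$, where $\rho_{\rm ind}=\Lambda_{\rm ind}/(8\pi G_{\rm ind})$. Up to factors that tend to 1 as $\eps\to0$, the heat kernel expansion gives
\begin{equation}
\begin{aligned}
\rho_{\rm ind}&=-\frac1{32\pi^2}\sum_a(-1)^{F_a}k_{a\Lambda}\int_0^\infty\dd T\;T^{-3+\eps}\,\Theta_a(T),\\
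\frac1{16\pi G_{\rm ind}}&=\frac1{32\pi^2}\sum_a(-1)^{F_a}k_{a\cR}\int_0^\infty\dd T\;T^{-2+\eps}\,\Theta_a(T).
\end{aligned}
\label{hk}
\end{equation}
Here $a$ labels the towers, with gauge components counted separately, and $F_a$ is the fermion number. The coefficients $(k_\Lambda,k_\cR)$ are $(1,\frac16-\xi)$ for a real scalar with curvature coupling $\xi$, $(2,-\frac16)$ for a Weyl fermion, and $(3,-\frac12)$ for a massive vector~\cite{Visser1,KPV}. Massless fields, including the graviton, do not contribute at this order.

The integrals converge for large ${\rm Re}\,\eps$ and equal $\Gamma(s)Z_a(s)$ at $s=-2+\eps$ and $s=-1+\eps$. Their poles are proportional to $Z_a(-2)$ and $Z_a(-1)$. For a single tower with $k_\cR\ne0$, the conditions~\eqref{bal} are thus necessary. A finite spectrum cannot meet them, since it has $Z(-2)=\sum M_j^4>0$. For balanced towers we find
\begin{equation}
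\rho_{\rm ind}=\frac1{64\pi^2}\sum_a(-1)^{F_a}k_{a\Lambda}\,z_{a2},\qquad
\frac1{16\pi G_{\rm ind}}=\frac1{32\pi^2}\sum_a(-1)^{F_a}k_{a\cR}\,z_{a1},
\end{equation}
where, for each tower and $k=1,2$,
\begin{equation}
z_k\equiv-Z'(-k)=\sum_i x_i^k\Big[\ln\frac{x_i}{M^2}+\frac{\lambda^k\ln\lambda}{\lambda^k-1}\Big].
\end{equation}

As an illustration, take one scalar tower and one Weyl tower of the form~\eqref{ex}, with scales $m_\phi$ and $m_\psi$. Couple the scalars to a Higgs doublet through $\frac12\kappa H^\dagger H\sum_j\phi_j^2$. Since $\kappa H^\dagger H$ enters in the same way as $\xi\cR$, the coefficients at $H=0$ are
\begin{equation}
\begin{gathered}
\rho_{\rm ind}=\frac{4\ln2-\frac94\ln3}{64\pi^2}\,\big(2m_\psi^4-m_\phi^4\big),\qquad
m_H^2=\frac{\ln\frac{27}{16}}{32\pi^2}\,\kappa\, m_\phi^2,\\
\frac1{16\pi G_{\rm ind}}=\frac{\ln\frac{27}{16}}{192\pi^2}\,\big[(1-6\xi)m_\phi^2+m_\psi^2\big].
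\end{gathered}
\end{equation}
Gravity is attractive for $\xi\le\frac16$, the electroweak symmetry is broken for $\kappa<0$, and $\rho_{\rm ind}$ can be tuned to zero at this order.

\subsection{The Kaluza--Klein limit}
\label{lim}

The towers of Ref.~\cite{KPV} have masses
\begin{equation}
M_{\vec m}^2=\sum_{i=1}^n\Big(\frac{m_i+Q_i}{R_i}\Big)^2,\qquad \vec m\in\Z^n,\quad \vec Q\notin\Z^n .
\label{kkm}
\end{equation}
To approximate them, we choose for the low levels the spectrum of a deconstructed torus~\cite{ACG} with $K\ge3$ sites per direction,
\begin{equation}
x_{\vec m}=\sum_{i=1}^n\frac{K^2}{\pi^2R_i^2}\,\sin^2\frac{\pi(m_i+Q_i)}{K},\qquad \vec m\in\Z_K^n ,
\label{dec}
\end{equation}
and complete it by Eq.~\eqref{comp}. The moments $\sigma_1,\sigma_2$ do not depend on $\vec Q$, because the first two harmonics sum to zero over $K\ge3$ sites. Towers with different $\vec Q_a$ therefore have the same $N_0$, $\lambda$ and $M$. For $n=1$, for instance, $\lambda=(2K+3)/(2K-3)$.

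Now take minimal scalars, Weyl fermions and vectors in the ratio $1:2:1$, so that $\sum_a(-1)^{F_a}k_{a\Lambda}=\sum_a(-1)^{F_a}k_{a\cR}=0$. The terms $N_0+A$ cancel in Eq.~\eqref{hk}, and the summed heat traces are $O(T^3)$. Both integrals then converge at $\eps=0$ without any regulator, so there are no power divergences. We show in the Appendix that the limit $K\to\infty$ can be taken under the integral. Poisson summation then gives
\begin{equation}
\begin{aligned}
\rho_{\rm ind}&\to-\frac{\Gamma(2+\frac n2)}{32\pi^{6+\frac n2}}\Big(\prod_iR_i\Big)\sum_a(-1)^{F_a}k_{a\Lambda}\sum_{\vec w\ne0}\frac{e^{2\pi i\vec Q_a\cdot\vec w}}{(\sum_iw_i^2R_i^2)^{2+\frac n2}},\\
\frac1{8\pi G_{\rm ind}}&\to\frac{\Gamma(1+\frac n2)}{16\pi^{4+\frac n2}}\Big(\prod_iR_i\Big)\sum_a(-1)^{F_a}k_{a\cR}\sum_{\vec w\ne0}\frac{e^{2\pi i\vec Q_a\cdot\vec w}}{(\sum_iw_i^2R_i^2)^{1+\frac n2}},
\end{aligned}
\end{equation}
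with $\vec w\in\Z^n$. These are the constants of Ref.~\cite{KPV}. They are thus the limit of the one-loop values in a family of models, each of which is covered by the next section.

\section{Higher-loop corrections}
\label{all}

\subsection{The interacting theory}
\label{th}

The classical action is
\begin{equation}
S=\int\dd^dx\sqrt g\,\Big[\frac{\mathcal C^2}{2f_2^2}-\frac{\cR^2}{6f_0^2}+\eta\,\mathcal E+\mathcal L_{\rm light}+\sum_a\mathcal L_a+\mathcal L_{\rm int}\Big],
\label{act}
\end{equation}
where $\mathcal C$ is the Weyl tensor and $\mathcal E$ is the Gauss--Bonnet density. The light sector is any renormalizable gauge theory of scalars and fermions with only dimensionless couplings, including couplings to $\cR$. There are finitely many balanced towers, each of one of the forms
\begin{equation}
\begin{gathered}
\sum_j\tfrac12\big[(D\phi_j)^2+(M_j^2+\xi\cR)\phi_j^2\big],\qquad
\sum_j\tfrac12\bar\psi_j\big(\gamma^\mu D_\mu+M_j\big)\psi_j,\\
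\sum_j\big[\tfrac14F_{j\mu\nu}^2+\tfrac12(\partial_\mu\chi_j-M_jV_{j\mu})^2\big].
\end{gathered}
\end{equation}
The scalars and the fermions (written in Majorana form) may carry real irreducible representations of the gauge group. The vectors are neutral and are written in Stueckelberg form. Finally, $\mathcal L_{\rm int}$ contains all gauge-invariant quartic couplings built from the light scalars and the bilinears $\sum_j\phi_j\otimes\phi_j$.

We assign dimension 1 to derivatives, scalars, vectors \emph{and the masses} $M_j$, dimension $\frac32$ to fermions, and dimension 0 to the metric or vielbein. We fix all gauge symmetries by linear background-covariant conditions that keep the action homogeneous of dimension four. Examples are the higher-derivative gauge of Refs.~\cite{Stelle,BBHSS} for diffeomorphisms and the condition $\nabla\cdot V_j-M_j\chi_j$ for the vector towers. Ghosts, multipliers and BRST sources then have non-negative dimensions. We expand around flat space with vanishing fields. Every propagator is a homogeneous polynomial $W(k,M_j)$ divided by $(k^2+M_j^2)^\nu$, with $M_j=0$ outside the towers.

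Call a local functional \emph{admissible} if it has three properties:
\begin{itemize}
\item It is homogeneous of dimension four.
\item The towers enter only through bilinears $\sum_jM_j^kX_jY_j$, where $X_j$ and $Y_j$ belong to the same level of the same tower.
\item It is even under $M_j\to-M_j$, combined with $\chi_j\to-\chi_j$ for vectors and with the discrete chiral transformation for fermions.
\end{itemize}
The gauge-fixed action is admissible. The operators $\sqrt g$, $\sqrt g\,\cR$ and $\sqrt g\,H^\dagger H$ are not.

To separate UV from infrared questions, we replace each propagator by
\begin{equation}
D_L(k)=\frac{W(k,M_j)}{\Gamma(\nu)}\int_0^L\dd\alpha\;\alpha^{\nu-1}e^{-\alpha(k^2+M_j^2)},
\label{prop}
\end{equation}
with a common $\nu$ for fields that mix. The resulting 1PI action $\Gamma_L$ includes all fluctuations of wavelength below about $\sqrt L$. We call $f(y)$ a \emph{quasi-polynomial} if it is a polynomial in $y$ whose coefficients have period $\ln\lambda$. We will prove the following at every loop order.

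\begin{itemize}
\item[(i)] $\Gamma_L$ is made finite by admissible counterterms that do not depend on $L$. In particular, the bare cosmological term, Einstein term and light scalar masses remain exactly zero.
\item[(ii)] The coefficient in $\Gamma_L$ of an operator of dimension $\Delta<4$ behaves as $L^{(\Delta-4)/2}f(\ln L)+o(1)$ when $L\to0$, with $f$ a quasi-polynomial. Adding any finite term of dimension less than four to the action destroys this property.
\item[(iii)] If the gauge theory is non-chiral, the counterterms amount to field redefinitions, a change of gauge fixing, and a renormalization of the dimensionless couplings in Eq.~\eqref{act} and of one overall mass scale per tower.
\end{itemize}

\subsection{Feynman amplitudes}

Consider a 1PI graph $\cG$ with $I$ lines and $h$ loops, whose vertices are admissible and independent of $L$. Since every vertex has dimension four, its degree of divergence is
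\begin{equation}
\omega=4-\sum_{\rm external\ legs}(\text{dimension of the field})\le4 .
\end{equation}
The level $j$ is conserved along the tower lines. These lines form open strands, whose masses $m=(m_1,m_2,\dots)$ we treat as free real variables, and closed strands $c$, whose levels are summed independently.

Let $T_s$ or $T_c$ be the sum of the parameters $\alpha$ along a strand. A closed strand carries an even power of its mass, so the sum over its level gives
\begin{equation}
\sum_jM_j^{2k}e^{-T_cM_j^2}=(-1)^k\,\Theta^{(k)}(T_c).
\end{equation}
After the Gaussian momentum integrals, the amplitude is a finite sum of terms
\begin{equation}
\mu^{2h\eps}\int_{[0,L]^I}\dd\alpha\;U^{\eps}\,\mathcal N\,
\exp\Big(-\frac{F}{U}-\sum_sT_sm_s^2\Big)\prod_c\Theta_c^{(k_c)}(T_c).
\label{amp}
\end{equation}
Here $U(\alpha)$ and $F(\alpha,p)$ are the Symanzik polynomials, $p$ denotes the external momenta, and $\mathcal N$ is a polynomial in $p$, $m$, $\alpha$ and $1/U$. In the Appendix we derive two properties of these integrals from Eq.~\eqref{key}.

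\begin{itemize}
\item[(A)] The integrals and level sums converge absolutely for large ${\rm Re}\,\eps$, and the amplitude extends to a meromorphic function of $\eps$. It is entire in $m$ and in the scalar products of the momenta. For real $p$ and $m$, it and its derivatives are polynomially bounded, locally uniformly in $\eps$ away from the poles.
\item[(B)] Take the Taylor coefficient of a monomial of degree $r$ in $(p,m)$. As $L\to0$, each of its Laurent coefficients at $\eps=0$ has the form
\begin{equation}
L^{(r-\omega)/2}\Big[f(\ln L)+O\big(L^3|\ln L|^b\big)\Big],
\label{B}
\end{equation}
for some integer $b$ and some quasi-polynomial $f$.
\end{itemize}
Both properties are preserved when we sum the finitely many graphs, including counterterm graphs, that contribute to a given vertex function at a given order.

\subsection{Cancellation of UV divergences}
\label{canc}

We proceed by induction on the loop order $\ell$. Suppose that admissible, $L$-independent counterterms make all vertex functions finite up to order $\ell-1$, for all $L$, all $m$, and each pairing of the external tower legs into strands. Let $\Pi(p,m)$ be the coefficient of any negative power of $\eps$ in a vertex function of order $\ell$.

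\emph{First, $\Pi$ does not depend on $L$.} Differentiating with respect to $L$ replaces one line at a time by
\begin{equation}
\partial_LD_L(k)=\frac{W(k,M_j)}{\Gamma(\nu)}\,L^{\nu-1}e^{-L(k^2+M_j^2)}.
\end{equation}
Removing this line from a 1PI graph leaves a chain of 1PI graphs joined by propagators $D_L$. After summing over graphs,
\begin{equation}
\partial_L\Gamma_L=\frac12\,{\rm STr}\Big[\partial_LD_L\;\Sigma\,\big(1+D_L\Sigma\big)^{-1}\Big],
\label{flow}
\end{equation}
where $\Sigma$ is the Hessian of $\Gamma_L$ minus the free kinetic operator. The trace consists of one momentum integral and at most one level sum. At order $\ell$, the right-hand side involves only vertex functions of order at most $\ell-1$. These are holomorphic near $\eps=0$ by assumption. By (A) and the maximum principle, they are polynomially bounded in $k$ and $M_j$ on a small disc around $\eps=0$. The factor $e^{-L(k^2+M_j^2)}$ therefore makes the level sum converge and the integrand decrease rapidly.

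It remains to see that the momentum integral creates no pole. Split $k$ into its component $k_\parallel$ in the span of the external momenta, of dimension $e$, and a transverse part of square $u$. After the usual tensor reduction, the integral is~\cite{Collins}
\begin{equation}
\int\dd^ek_\parallel\;\frac{\pi^{(d-e)/2}}{\Gamma\big(\frac{d-e}2\big)}\int_0^\infty\dd u\;u^{\frac{d-e}2-1}\,\Phi(k_\parallel,u),
\end{equation}
with $\Phi$ smooth for $u\ge0$ and rapidly decreasing. Integration by parts in $u$ shows that this operation is entire in $d$. Hence the right-hand side of Eq.~\eqref{flow} has no pole at order $\ell$, and $\partial_L\Pi=0$.

\emph{Second, $\Pi$ is a homogeneous polynomial of degree $\omega$.} Let $\Pi_r$ be one of its Taylor coefficients of degree $r$. It is a constant, and it also has the form~\eqref{B}.
\begin{itemize}
\item For $r>\omega$, letting $L\to0$ gives $\Pi_r=0$.
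\item For $r<\omega$, we have
\begin{equation}
\Pi_r\,L^{(\omega-r)/2}=f(\ln L)+O\big(L^3|\ln L|^b\big).
\label{arg}
\end{equation}
Thus $f(y)\to0$ as $y\to-\infty$. For fixed $y$, $f(y-N\ln\lambda)$ is a polynomial in the integer $N$, so $f$ vanishes identically. Since $(\omega-r)/2\le2<3$, Eq.~\eqref{arg} then gives $\Pi_r=0$.
\end{itemize}
As $\Pi$ is entire, it equals the sum of its Taylor terms of degree $\omega$.

The divergence at order $\ell$ is therefore local and of dimension exactly four. Each open strand joins two legs of the same level and contributes a polynomial in its mass, and the Feynman rules respect the symmetry $M_j\to-M_j$. So the divergence is admissible. Subtracting it completes the induction and proves (i). The coefficients of the counterterms may depend on the spectra, for instance through $\ln(M/\mu)$, but not on the level of any external leg.

Statement (ii) is Eq.~\eqref{B} for the finite part, because $r-\omega=\Delta-4\ge-4$. Suppose now that we add a finite term of dimension $\Delta<4$ to the action. At the first order where it appears, it shifts the corresponding coefficient by a nonzero constant. The argument following Eq.~\eqref{arg} shows that such a constant is not of the form $L^{(\Delta-4)/2}f(\ln L)+o(1)$. The induced constants are thus fixed by a property of the renormalized theory, its discrete scaling at short distances. They do not depend on an arbitrary choice of finite parts for $\sqrt g$ and $\sqrt g\,\cR$.

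\subsection{Gauge invariance}

Gauge invariance was not used so far. To prove (iii), we use the following theorem of Barvinsky, Blas, Herrero-Valea, Sibiryakov and Steinwachs~\cite{BBHSS}. Consider a local gauge theory whose generators are irreducible, locally complete and at most linear in the fields, and close off shell with field-independent structure functions. Quantize it in a linear background-covariant gauge. Assume that the regularization is gauge invariant and that the overall divergence at each order is local. Then, after a local field redefinition, the renormalized action is the sum of a gauge-invariant functional and a BRST-exact term.

Diffeomorphisms, local Lorentz transformations, Yang--Mills transformations and Stueckelberg shifts satisfy the algebraic assumptions. Locality was proved in Sect.~\ref{canc}. The regularization enters the theorem through the Slavnov--Taylor and Ward identities obeyed by the overall divergence. In a non-chiral theory these hold in dimensional regularization~\cite{BM}, and we must check that they survive the infinite sums and the cutoff $L$.

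The cutoff multiplies each propagator by $1-E_L$, where
\begin{equation}
E_L=e^{-L(k^2+M_j^2)}\sum_{s=0}^{\nu-1}\frac{L^s(k^2+M_j^2)^s}{s!}.
\end{equation}
This is equivalent to adding a quadratic term to the action. As usual~\cite{Ellwanger}, each identity then acquires a one-loop trace built from lower-order vertex functions. The trace contains the added term multiplied by $D_L$, which is $E_L$. It is therefore of the same type as Eq.~\eqref{flow}, and it has no pole at order $\ell$. These modified identities hold when the towers are truncated at any level. By (A), they pass to the infinite towers at large ${\rm Re}\,\eps$, and then to all $\eps$ by continuation. Their pole parts at order $\ell$ are the unmodified identities for the overall divergence.

The construction of Ref.~\cite{BBHSS} therefore applies. It builds the field redefinition from the divergence by operations that preserve dimension and treat all levels alike. The action thus stays admissible, and the induction continues. The gauge-invariant admissible functionals are the terms of Eq.~\eqref{act}, up to total derivatives and parity-odd terms of the same type. Their coefficients do not depend on $j$, so the masses of tower $a$ are renormalized as
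\begin{equation}
M_j\to Z_{M,a}\,M_j .
\end{equation}
This preserves both $\lambda$ and Eq.~\eqref{bal}, which proves (iii). Different towers may run at different rates without affecting the result.

For a chiral theory such as the Standard Model, (i) and (ii) hold as they stand with the $\gamma_5$ of Ref.~\cite{BM}, which changes only the numerators. Statement (iii) requires in addition the usual symmetry-restoring counterterms and the absence of anomalies beyond one loop. We do not reprove these facts in the presence of towers.

\subsection{A two-loop example}

The mechanism can be seen in the vacuum energy at first order in the interaction $\frac g8(\sum_j\phi_j^2)^2$, where we may take $L=\infty$. The propagator at coincident points is
\begin{equation}
\Delta_j=-\frac{1+c\,\eps+O(\eps^2)}{16\pi^2\eps}\,M_j^{2-2\eps},\qquad c=1+\ln\big(4\pi e^{-\gamma}\mu^2\big).
\end{equation}
In the self-energy $\frac g2\sum_k\Delta_k+g\Delta_j$, the first term is finite because $Z(-1)=0$. The mass counterterm is therefore $\delta M_j^2=gM_j^2/(16\pi^2\eps)$. The two-loop vacuum energy is
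\begin{equation}
\begin{aligned}
\rho^{(2)}&=\frac g8\Big(\sum_j\Delta_j\Big)^2+\frac g4\sum_j\Delta_j^2+\frac12\sum_j\delta M_j^2\,\Delta_j\\
&=\frac{g}{(16\pi^2)^2}\Big[\frac{Z'(-1)^2}8+\frac{1+2c\eps}{4\eps^2}Z(-2+2\eps)-\frac{1+c\eps}{2\eps^2}Z(-2+\eps)\Big]+O(\eps).
\end{aligned}
\end{equation}
The double pole is absent because $Z(-2)=0$. The simple poles $\pm Z'(-2)/(2\eps)$ cancel each other, leaving
\begin{equation}
\rho^{(2)}=\frac{g}{(16\pi^2)^2}\Big[\frac18Z'(-1)^2+\frac14Z''(-2)+\frac c2\,Z'(-2)\Big].
\end{equation}
Its dependence on $\mu$ cancels that of $\rho^{(1)}=-Z'(-2)/(64\pi^2)$, since $\dd\ln M_j^2/\dd\ln\mu^2=g/(16\pi^2)$. For a finite set of scalars, the same graphs leave a double pole proportional to $(\sum M_j^2)^2+2\sum M_j^4$. Free fermions, chosen to satisfy Pauli's rules at one loop, cannot remove it.

\section{Exact Kaluza--Klein towers}
\label{kk}

The method also applies to the model of Ref.~\cite{KPV} itself. Let all towers have spectra of the form~\eqref{kkm} with the same $n$. Poisson summation gives
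\begin{equation}
\Theta(T)=\Big(\prod_iR_i\Big)\Big(\frac\pi T\Big)^{n/2}\big[1+Y(T)\big],
\end{equation}
where $Y$ is smooth for $T\ge0$ and vanishes at $T=0$ with all its derivatives. Property (A) and the first step of Sect.~\ref{canc} are unchanged.

Assume inductively that the lower-order counterterms have dimensions $4+kn$, with integers $k\ge0$. Each of them gives an extra factor $L^{-kn/2}$, and each closed strand gives a factor $L^{-n/2}$. Eq.~\eqref{B} is thus replaced by
\begin{equation}
\sum_{k=0}^{\ell}L^{(r-\omega-kn)/2}f_k(\ln L)+O(L^N)\qquad\text{for every }N,
\end{equation}
where the $f_k$ are polynomials and $\omega$ is still four minus the dimensions of the external fields. This can be a nonzero constant only if $r=\omega+kn$ for some $k$. Hence \emph{all counterterms have dimension $4+kn$ with $k\ge0$}. No cosmological or Einstein counterterm is needed at any order, whatever the numbers of towers. This extends to graviton loops a feature of dimensionally regularized KK sums that is familiar at one loop~\cite{Toms,CW}.

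However, power counting no longer bounds $k$, and counterterms with $k>0$ do occur. Consider the spin-2 part of the one-loop graviton self-energy. A field of mass $M$ has spectral density $s^2\varphi(s/M^2)$, with $\varphi\ge0$ bounded. Its contribution to the coefficient of $(p^2)^{2+l}$, for $l\ge1$, is a spin-independent constant times
\begin{equation}
(-1)^l\,M^{-2l}\int\dd x\;x^{-l-1}\varphi(x).
\end{equation}
This has the same sign for all spins. For even $n$ and $l=n/2$, the sum $\sum_{\vec m}M_{\vec m}^{-n}$ diverges logarithmically. A counterterm with $4+n$ derivatives is then required, and no choice of multiplicities avoids it. Likewise, the six-derivative term diverges with a proper-time cutoff for all $n\ge2$, so the finiteness of the higher-derivative terms stated in Ref.~\cite{KPV} holds only for $n=1$.

Such counterterms bring new free couplings, which enter $\Lambda_{\rm ind}$ and $G_{\rm ind}$ at higher orders. The geometric tail removes this problem, while leaving the low-lying spectrum as close to the KK one as desired.

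\section{Conclusion}
\label{conc}

We have shown that quadratic gravity coupled to interacting matter and to balanced towers needs only counterterms of dimension four, at every loop order. The cosmological constant, the Newton constant and the masses of the light scalars are absent from the bare action. They are induced, UV finite, and determined by the spectra of the towers and a finite number of dimensionless couplings. This extends the result of Ref.~\cite{KPV} from one loop and free matter to all loops and interacting matter, and it removes the condition on the numbers of towers.

The light sector may be the Standard Model without a Higgs mass term, subject to the usual treatment of chiral anomalies. One hidden scalar tower with the spectrum~\eqref{ex} then induces both the Planck scale and the electroweak scale.

The result concerns UV divergences in perturbation theory, and it has the following limits. Beyond one loop, power divergences are discarded by dimensional regularization rather than cancelled. The four-derivative couplings still run. We have not studied the limit $L\to\infty$ at higher orders, where the induced terms must be resummed into the graviton propagator. As always in quantum gravity, the off-shell coefficients depend on the gauge once graviton loops are included. The towers have positive norm, but the massive spin-2 ghost of quadratic gravity is still present. Finally, the construction makes $\Lambda_{\rm ind}$ and $m_H^2$ calculable but does not explain why they are small.

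\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first prove properties (A) and (B). Divide the integration domain of Eq.~\eqref{amp} into Hepp sectors~\cite{Hepp,BM}. In the sector $\alpha_1\le\dots\le\alpha_I$, set $\alpha_i=L\,t_it_{i+1}\cdots t_I$ with $t_i\in[0,1]$. Let $h_i$ be the number of loops of the subgraph formed by the first $i$ lines. It is standard that
\begin{equation}
U=L^h\,v(t)\prod_it_i^{h_i},
\end{equation}
with $v\ge1$ a polynomial, and that $F/U$ is a non-negative quadratic form in the momenta whose coefficients are smooth on the closed cube. If the last line of a closed strand $c$ has number $i_c$, then
\begin{equation}
T_c=L\,t_{i_c}\cdots t_I\;\tau_c(t),
\end{equation}
with $\tau_c\ge1$ a polynomial. Moreover $h_i\ge1$ for $i\ge i_c$, because the first $i$ lines then contain the whole strand.

Insert Eq.~\eqref{key}, and expand $P(\ln T)=\sum_{q\in\Z}a_qT^{i\varpi q}$ with $\varpi=2\pi/\ln\lambda$. The coefficients $a_q$ decrease faster than any power of $q$. For fixed Fourier indices, the amplitude becomes a finite sum of integrals
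\begin{equation}
\int_{[0,1]^I}\Phi(t)\prod_i\dd t_i\;t_i^{\,h_i\eps+n_i+i\varpi q_i-1}\,(\ln t_i)^{b_i},
\end{equation}
where $n_i$, $q_i$ and $b_i\ge0$ are integers and $\Phi$ is smooth on the closed cube. If $h_i=0$, the variable $t_i$ does not occur in the monomial factor of $U$ or of any $T_c$, so that $n_i>0$ and $q_i=b_i=0$. The integrals therefore converge absolutely for large ${\rm Re}\,\eps$. This includes the level sums, whose terms $M_j^{2k}e^{-TM_j^2}$ are positive.

To continue in $\eps$, apply repeatedly
\begin{equation}
\int_0^1\dd t\;t^{a-1}\Phi(t)=\frac{\Phi(1)}a-\frac1a\int_0^1\dd t\;t^{a}\,\Phi'(t),
\label{ibp}
\end{equation}
and its derivatives with respect to $a$, in each variable with $h_i>0$. The denominators are $h_i\eps+s+i\varpi q_i$ with integer $s$. Their zeros form a discrete set, because all towers have the same $\varpi$. On a compact set of values of $\eps$, a fixed number of steps suffices. The derivatives of $\Phi$ of fixed order grow at most polynomially in the Fourier indices. They also grow at most polynomially in real $p$ and $m$, since the exponential in Eq.~\eqref{amp} is bounded by 1. They are entire in $m$ and in the scalar products of the momenta. The Fourier sums therefore converge, and (A) follows. The same proof applies to KK towers, with half-integer $n_i$ and no Fourier sums.

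For (B), set $\alpha=L\hat\alpha$. By dimensional analysis, a Taylor coefficient of degree $r$ equals $L^{(r-\omega)/2}(\mu^2L)^{h\eps}$ times an integral over the unit cube. This integral depends on $L$ only through the factors $\partial_{\hat T_c}^{k_c}\Theta_c(L\hat T_c)$, where $\hat T_c=T_c/L$.

Consider first the terms that contain no factor $B$. They depend on $L$ only through the function $-y/\ln\lambda+P(y)$ and its derivatives, at $y=\ln L+\ln\hat T_c$. They are thus quasi-polynomials in $\ln L$ at large ${\rm Re}\,\eps$, and they remain so after continuation.

Every other term contains a factor $L^3\,\partial_{\hat T}^k\big[\hat T^3B(L\hat T)\big]$. This is $L^3$ times a function whose derivatives are bounded uniformly for $L\le1$. The remaining factors give at most powers of $\ln L$. By Eq.~\eqref{ibp}, the Laurent coefficients of these terms are $O(L^3|\ln L|^b)$. Expanding $(\mu^2L)^{h\eps}$ adds only powers of $\ln L$, which proves (B).

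Finally, we justify the limit $K\to\infty$ in Sect.~\ref{lim}. The common tails cancel in Eq.~\eqref{hk}, so only the levels~\eqref{dec} matter. Choose representatives with $|m_i+Q_i|\le K/2$. Then $x_{\vec m}\ge(4/\pi^2)M_{\vec m}^2$ and $x_{\vec m}\to M_{\vec m}^2$. The heat traces therefore converge for every $T>0$. For $T\ge\frac12$, in any fixed unit, they are bounded by a decaying exponential that does not depend on $K$.

For $T\le\frac12$, the heat trace is a product over directions of the factors
\begin{equation}
\sum_{m\in\Z_K}e^{-z\left[1-\cos\frac{2\pi(m+Q)}K\right]}=\sum_{w\in\Z}Ke^{-z}I_{Kw}(z)\,e^{2\pi iwQ},\qquad z=\frac{TK^2}{2\pi^2R^2}.
\end{equation}
Shifting the contour in the integral representation of the Bessel function gives, for $y\ge0$,
\begin{equation}
I_{Kw}(z)\le e^{-K|w|y}\,I_0(z\cosh y)\le C\,z^{-1/2}\,e^{z\cosh y-K|w|y}.
\end{equation}
Take $y=(\beta/K)\ln(1/T)$, with $\beta=3+\frac n2$ and $K\ge\beta$. For fixed $u$, the quantity $K^2[\cosh(u/K)-1]$ decreases with $K$. Comparing with $K=\beta$ gives $z(\cosh y-1)\le\beta^2/(4\pi^2R^2)$, and hence
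\begin{equation}
Ke^{-z}I_{Kw}(z)\le C'\,T^{\beta|w|-\frac12},
\end{equation}
with $C'$ independent of $K$ and $w$. The term $\vec w=0$ does not depend on $\vec Q$ and cancels between the towers. The other terms sum to $O(T^{\beta-n/2})=O(T^3)$, uniformly in $K$. Dominated convergence then applies to both integrals in Eq.~\eqref{hk}.

\end{document}
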